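\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\B{\mathcal{B}}
\def\QB{\mathcal{QB}}
\def\U{\mathcal{U}}
\def\Lc{\mathcal{L}}
\def\Rat{\mathrm{Rat}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Critical points of the Hausdorff dimension]{Critical points of the Hausdorff dimension on the space of quasi-Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hausdorff dimension of the Julia set is a real analytic function on the space of degree $d$ quasi-Blaschke products, and it is minimal along the Blaschke locus. We prove that for every large $d$ it has critical points off this locus. Their number grows at least linearly in $d$, and their dimensions tend to $1$. This gives a negative answer, for rational maps, to the question of whether every critical point of the dimension is Fuchsian.
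\end{abstract}

\maketitle

\section{Introduction}

Quasi-Blaschke products take the place of quasi-Fuchsian groups in Sullivan's dictionary. In both settings the Hausdorff dimension of the invariant quasicircle is a real analytic function on the deformation space \cite{Bow,Rue}. Fuchsian groups and Blaschke products are global minima of this function, and its Hessian at these points gives the Weil--Petersson metric \cite{BT,McM08}.

It is natural to ask whether there are any other critical points. For quasi-Fuchsian groups, Bridgeman \cite{Bri} showed that the Hessian at a critical point is positive definite on a subspace of at least half the dimension, which excludes local maxima. Bridgeman, Canary and Sambarino \cite{BCS} found an explicit neighborhood of the Fuchsian locus in which every critical point is Fuchsian. For rational maps, results excluding local maxima are due to Ransford \cite{Ran} and to He and Nie \cite{HN}, and Bridgeman's analysis of the pressure form was carried over to quasi-Blaschke products by He, Lee and Park \cite{HLP24}. To our knowledge, in neither setting was it known whether a critical point of dimension greater than $1$ exists. We settle this question for quasi-Blaschke products.

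\subsection{Critical points off the Blaschke locus}
Let $\QB_d^{fm}$ and $\B_d^{fm}\subset\QB_d^{fm}$ be the moduli spaces of degree $d$ quasi-Blaschke products and Blaschke products with marked fixed points. Write $\delta(f)$ for the Hausdorff dimension of the Julia set of $f$.

\begin{theorem}\label{thm1}
There exist $d_0$ and $\varepsilon>0$ such that for every $d\ge d_0$, the function $\delta$ has at least $\varepsilon d$ critical points in $\QB_d^{fm}\setminus\B_d^{fm}$, no two of which are conjugate as rational maps.
\end{theorem}

In particular, the gradient flow of $\delta$ does not retract $\QB_d^{fm}$ onto $\B_d^{fm}$. Nor can such critical points be excluded by an upper bound on the dimension that is independent of the degree.

\begin{theorem}\label{thm2}
For every sufficiently large real number $\kappa$ there are critical points $[f_d]\in\QB_d^{fm}$ of $\delta$, defined for all large $d$, such that
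\[
\delta(f_d)=1+\frac{\kappa+o(1)}{\log d}\qquad(d\to\infty).
\]
\end{theorem}

Our method says nothing about small degrees or about quasi-Fuchsian groups. We also do not determine the index of these critical points.

\subsection{Simultaneous uniformization and self-matings}
McMullen \cite{McM88} showed that two Blaschke products can be mated to form a quasi-Blaschke product. He, Lee and Park \cite[Theorem 4]{HLP25} proved that mating is a biholomorphism
\[
\U\colon\B_d^{fm}\times\overline{\B_d^{fm}}\to\QB_d^{fm},
\]
under which the Blaschke locus is the diagonal.

Our examples can be described in terms of this product structure. The diagonal is totally real, and $\delta\equiv1$ on it. We pair a Blaschke product $B$ instead with its mirror image $B^*(z)=1/B(1/z)=\overline{B(\bar z)}$. Mirroring is anti-holomorphic and the second factor carries the conjugate structure, so such pairs form a \emph{complex} locus. It is fixed by a symmetry of $\delta$ that exchanges the two factors. After imposing a rotational symmetry as well, we are left with a complex curve, on which it is enough to find a local minimum.

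One consequence concerns the function on a Bers slice whose Hessian defines McMullen's metric.

\begin{theorem}\label{thm3}
For every $d\ge d_0$ there are distinct points $[B_1],[B_2]\in\B_d^{fm}$, with $B_2$ conjugate to $B_1^*$ as an unmarked map, such that $[B_2]$ is a critical point of $[B]\mapsto\delta(\U([B_1],[B]))$.
\end{theorem}

\subsection{Related work}
The derivative of the dimension near the boundary of a hyperbolic component has been studied mainly for $z^2+c$. Havard and Zinsmeister \cite{HZ} treated $c=1/4$. Jaksztas \cite{Jak} and Dobbs, Graczyk and Mihalache \cite{DGM} treated $c=-2$, where the singular part comes from the passage of the critical value close to the Julia set. The same mechanism produces the potential $U$ below. The new point is that $U$ can have a local minimum inside the component. The use of symmetry in Section~\ref{sec3} is a variant of Palais' principle of symmetric criticality \cite{Pal}. Highly symmetric maps of large degree were used to estimate dimensions of quasicircles in \cite{AIPP}.

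\subsection{Summary of the proofs}
In Section~\ref{sec3} we introduce the self-matings
\begin{equation}\label{eq:family}
f_c(z)=z^m\,\frac{z^N-c}{1-cz^N},\qquad m+N=d,
\end{equation}
and show that a critical point of $c\mapsto\delta(f_c)$ is a critical point of $\delta$ in the whole space.

Next we let $d\to\infty$ with $c$ close to a real number $c_0>1$. In the coordinate $\zeta$ given by $z^N=e^{i\zeta}$, the Julia set approaches a periodic curve made of a line and a row of ovals. We place each free critical value at distance of order $N^{-1/2}$ from a critical point. At that scale the Julia set looks like the square root $\Gamma$ of the periodic curve. In Section~\ref{sec5} we show that the gradient of $\delta$ is asymptotically a positive multiple of the gradient of
\[
U(\xi)=\int_\Gamma\bigl(|u-\xi|^{-1/2}-|u|^{-1/2}\bigr)\,|du|,
\]
where $\xi$ is the rescaled critical value.

The potential $U$ is studied in Section~\ref{sec4}. It decreases as $\xi$ leaves $\Gamma$. When $c_0$ is large, the ovals are tall, and their square roots surround the origin with a large amount of length. This makes $U$ increase again further out, so $U$ has a local minimum. Section~\ref{sec6} transfers this minimum to $\delta$.

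\section{Preliminaries}

We write $D(a,r)$ for an open disk, and $\Delta=D(0,1)$.

\subsection{Quasi-Blaschke products}
A \emph{quasi-Blaschke product} is a hyperbolic rational map whose Julia set is a quasicircle and whose two Fatou components are invariant. A hyperbolic map with exactly two Fatou components has a quasicircle as its Julia set \cite[Chapter VI.2]{CG}.

Every quasi-Blaschke product is a mating of two Blaschke products, and with a suitable marking of its fixed points it defines a point of $\QB_d^{fm}$; see \cite{McM88,Mil,HLP25}. The fixed points of a hyperbolic map move holomorphically. So we may test whether a point is critical for $\delta$ in the space $\Rat_d$ of degree $d$ rational maps.

\subsection{Thermodynamic formalism}\label{sec:thermo}
We use the following standard facts; see \cite{Rue,PU}. The function $\delta$ is real analytic on the set of hyperbolic maps.

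Let $G$ be a hyperbolic rational map whose Julia set $J$ avoids $0$ and $\infty$. Write it as a map $F$ in the coordinate $w=e^{i\zeta}$, $\zeta\in\C/2\pi\Z$. For continuous $\psi$ on $J$ put
\[
\Lc_s\psi(\omega)=\sum_{F(\zeta)=\omega}|F'(\zeta)|^{-s}\psi(\zeta).
\]
For $s=\delta=\delta(G)$ there is a unique probability measure $\nu$ on $J$ with $\Lc_\delta^*\nu=\nu$. It is conformal: $\nu(F(E))=\int_E|F'|^\delta d\nu$ whenever $F$ is injective on $E$. The functions $\Lc_\delta^n1$ converge uniformly to a positive function $h=\Lc_\delta h$ with $\int h\,d\nu=1$. The Lyapunov exponent $\chi=\int\log|F'|\,h\,d\nu$ is positive.

Suppose that $F$ depends holomorphically on a parameter $c$, and let a dot denote $\partial/\partial c$. The Julia set moves holomorphically, with a continuous velocity $Z$ satisfying $Z\circ F=\dot F+F'Z$. The derivative of $\log F'$ along the motion is
\begin{equation}\label{eq:Theta}
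\Theta=\frac{\dot F'+F''Z}{F'}=\frac{\dot F'}{F'}-\frac{F''}{(F')^2}\bigl(\dot F-Z\circ F\bigr).
\end{equation}
Differentiating Bowen's equation gives the Wirtinger derivative
\begin{equation}\label{eq:deriv}
\frac{\partial\delta}{\partial c}=-\frac{\delta}{2\chi}\int\Theta\,h\,d\nu .
\end{equation}

\section{A complex curve of self-matings}\label{sec3}

For large $d$, put $\ell=1$ if $d$ is odd, $\ell=2$ if $d\equiv0\pmod 4$, and $\ell=4$ if $d\equiv2\pmod4$. Let $N=(d+\ell)/2$ and $m=(d-\ell)/2$. Then
\[
2\le m<N,\qquad \gcd(m,N)=1 .
\]
Define $f_c$ by \eqref{eq:family} for $c\ne0,\pm1$. With $R(z)=e^{2\pi i/N}z$, we have
\begin{equation}\label{eq:sym}
f_c(1/z)=1/f_c(z),\qquad f_c\circ R=R^m\circ f_c .
\end{equation}
When $f_c$ is a quasi-Blaschke product, the first identity says that it is the mating of a Blaschke product with its mirror image.

\subsection{Reduction to one parameter}
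The rotation $R$ does not commute with $f_c$, but it does commute with an iterate. This turns out to be enough.

\begin{prop}\label{prop:sym}
Suppose that $f=f_{c_1}$ is hyperbolic and that $c_1$ is a critical point of $c\mapsto\delta(f_c)$. Then $f$ is a critical point of $\delta$ on $\Rat_d$.
\end{prop}

\begin{proof}
Define automorphisms of $\Rat_d$ by $Sg(z)=1/g(1/z)$ and $Tg=R^{-m}\circ g\circ R$. Both fix $f$, by \eqref{eq:sym}. Since $S$ is a conjugation, $d\delta_f$ is $S$-invariant. We show that it is also $T$-invariant.

Choose $k\ge1$ with $m^k\equiv1\pmod N$. The function
\[
(g_1,\dots,g_k)\mapsto\delta(g_k\circ\dots\circ g_1)
\]
is real analytic near $(f,\dots,f)$, and it equals $\delta(g)$ at $(g,\dots,g)$. It is invariant under cyclic permutations, because $J(P\circ Q)=Q^{-1}(J(Q\circ P))$ for rational maps $P,Q$. So its $k$ partial differentials at $(f,\dots,f)$ coincide. Hence $d\delta_f$ is $k$ times the differential at $f$ of $g\mapsto\delta(f^{k-1}\circ g)$. This last function is $T$-invariant, since
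\[
f^{k-1}\circ Tg=R^{-m^k}\circ f^{k-1}\circ g\circ R=R^{-1}\circ(f^{k-1}\circ g)\circ R .
\]

Represent a tangent vector $\dot f$ by the rational function $\psi=\dot f/f$. It has poles of order at most $m$ at $0$ and $\infty$, at most simple poles where $z^N=c_1^{\pm1}$, and no other poles. The map $T$ acts by $\psi\mapsto\psi\circ R$, and $S$ acts by $\psi(z)\mapsto-\psi(1/z)$. By averaging, it suffices to show that $d\delta_f$ vanishes on the vectors fixed by both.

Such a vector $\psi$ is a function of $w=z^N$. Since $m<N$, it has no pole at $0$ or $\infty$, so
\[
\psi=\frac{a_0+a_1w+a_2w^2}{(w-c_1)(1-c_1w)} .
\]
Invariance under $S$ gives $a_1=0$ and $a_0=-a_2$. Thus $\psi$ is a complex multiple of
\[
\frac{\partial_cf_c}{f_c}\Big|_{c=c_1}=\frac{w^2-1}{(w-c_1)(1-c_1w)} .
\]
By hypothesis, $d\delta_f$ vanishes on all such multiples.
\end{proof}

\subsection{The limiting curve}\label{sec:curve}
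Put $g_c(w)=w(w-c)/(1-cw)$ and $G(w)=w^{-\ell}g_c(w)^N$. Then $f_c(z)^N=G(z^N)$, so $\delta(f_c)=\delta(G)$. In the coordinate $w=e^{i\zeta}$, with $\zeta=x+iy$, the map $G$ becomes
\[
F(\zeta)=NH_c(\zeta)-\ell\zeta\pmod{2\pi},\qquad H_c(\zeta)=-i\log g_c(e^{i\zeta}).
\]
The map $F$ is odd. The function $\im H_c$ is single valued, and
\begin{equation}\label{eq:H}
H_c'(\zeta)=\frac{2(1-c\cos\zeta)}{1+c^2-2c\cos\zeta},\qquad
\partial_cH_c(\zeta)=\frac{2\sin\zeta}{1+c^2-2c\cos\zeta}.
\end{equation}

Fix a real number $c_0>1$ and write $H=H_{c_0}$. The critical points of $H$ are $\pm p_0$ modulo $2\pi$, where $p_0=\arccos(1/c_0)\in(0,\pi/2)$. By \eqref{eq:H}, the numbers
\[
a=\partial_cH_c(p_0)\big|_{c=c_0},\qquad b=\tfrac12H''(p_0)
\]
are positive. For $r=e^{-y}$ we have
\[
|w(w-c_0)|^2-|1-c_0w|^2=2r(r^2-1)(\cosh y-c_0\cos x).
\]
So $\im H$ has the sign of $y(\cosh y-c_0\cos x)$, and it vanishes on
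\[
\gamma=\R\cup\{\cosh y=c_0\cos x\}\subset\C .
\]

The curve $\gamma$ is $2\pi$-periodic and symmetric under $\zeta\mapsto-\zeta$. It consists of the real line and the translates of one oval. This oval crosses $\R$ orthogonally at $\pm p_0$ and reaches the heights $\pm\tau$, where $\cosh\tau=c_0$. It is convex, because $\log\cosh y-\log\cos x$ is a convex function for $|x|<\pi/2$.

Let $L>2\pi$ be the length of one period of $\gamma$. It depends continuously on $c_0$ and tends to infinity with $c_0$.

The set $\{\im H>0\}$ is the union of
\[
\Omega=\{y>0,\ \cosh y>c_0\cos x\}\quad\text{and}\quad\Omega'=\{y<0,\ \cosh y<c_0\cos x\}.
\]
Near $p_0$, these regions are asymptotic to the first and third quadrants based at $p_0$, respectively. The region $\Omega$ is connected and contains the vertical ray above $p_0$. Modulo $2\pi$, the region $\Omega'$ is a half oval containing the zero $w=c_0$ of $g_{c_0}$.

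\section{The limiting potential}\label{sec4}

Define
\[
\Gamma=\{u: p_0+u^2\in\gamma\},\qquad W=\{u:0<\arg u<\pi/2,\ p_0+u^2\in\Omega\}.
\]
The domain $W$ is connected, is disjoint from $\Gamma$, and contains the ray $\arg u=\pi/4$. For any integrable $\Phi$,
\begin{equation}\label{eq:cov}
\int_\Gamma\Phi(u^2)\,|du|=\int_{\gamma-p_0}\Phi(\sigma)\,|\sigma|^{-1/2}\,|d\sigma| .
\end{equation}
In particular, the length of $\Gamma\cap D(0,r)$ is $O(r)$ as $r\to\infty$. Locally, $\Gamma$ is a finite union of smooth arcs. Hence
\[
U(\xi)=\int_\Gamma\bigl(|u-\xi|^{-1/2}-|u|^{-1/2}\bigr)\,|du|
\]
is continuous on $\C$, with $U(0)=0$. It is smooth off $\Gamma$, where
\begin{equation}\label{eq:dU}
\frac{\partial U}{\partial\xi}=\frac14\int_\Gamma\frac{|du|}{(u-\xi)\,|u-\xi|^{1/2}} .
\end{equation}

\begin{prop}\label{prop:trap}
If $c_0$ is sufficiently large, there is a non-empty compact set $X\subset W\cap\Delta$ with smooth boundary such that $\nabla U$ is a non-zero outward normal vector at every point of $\partial X$.
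\end{prop}

\begin{proof}
In Step 1, all constants are independent of $c_0$.

{\it (Step 1) There is $r_0\in(0,1/2)$ such that $U>0$ on $|\xi|=r_0$ whenever $c_0$ is large.}
A convex curve has length at most $2\pi r$ in a disk of radius $r$. Therefore
\begin{equation}\label{eq:length}
\operatorname{length}\bigl(\gamma\cap D(\zeta,r)\bigr)\le C\max(r,r^2)\qquad(\zeta\in\C,\ r>0).
\end{equation}
By \eqref{eq:cov} and \eqref{eq:length}, the part $|u|<1$ of the integral defining $U$ is at least
\[
-\int_{(\gamma-p_0)\cap\Delta}|\sigma|^{-3/4}|d\sigma|\ge-C .
\]

For the part $|u|\ge1$ we use the symmetry $\Gamma=-\Gamma$. For $|\epsilon|\le1/2$,
\[
\tfrac12\bigl(|1-\epsilon|^{-1/2}+|1+\epsilon|^{-1/2}\bigr)=1+\tfrac1{16}|\epsilon|^2+\tfrac5{16}\re\epsilon^2+O(|\epsilon|^4).
\]
Taking $\epsilon=\xi/u$ and using \eqref{eq:cov}, we obtain for $|\xi|\le1/2$
\begin{equation}\label{eq:lower}
U(\xi)\ge\tfrac1{16}K|\xi|^2-\tfrac5{16}|K'||\xi|^2-CK|\xi|^4-C .
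\end{equation}
Here
\[
K=\int|\sigma|^{-7/4}|d\sigma|,\qquad K'=\int\sigma^{-1}|\sigma|^{-3/4}|d\sigma|,
\]
and both integrals are over $\{\sigma\in\gamma-p_0:|\sigma|\ge1\}$.

Suppose that $\tau\ge1$. The ovals centered at $2\pi j$, for $1\le j\le\tau$, each have length at least $4\tau$. They lie at distance between $1$ and $C\tau$ from $p_0$. So $K\ge\tau^{1/4}/C$, and $K\to\infty$ as $c_0\to\infty$.

The kernel $k(\sigma)=\sigma^{-1}|\sigma|^{-3/4}$ is odd and $\gamma=-\gamma$. So the integral of $k(\zeta)$ over $\gamma\cap\{|\zeta|\ge4\}$ vanishes. On this set $|k(\zeta-p_0)-k(\zeta)|\le C|\zeta|^{-11/4}$, which has a bounded integral by \eqref{eq:length}. The part $|\zeta|<4$ of $K'$ is bounded too. Hence $|K'|\le C$.

Choose $r_0$ so that $Cr_0^2\le1/32$ in \eqref{eq:lower}. Then $U\ge Kr_0^2/32-C$ on $|\xi|=r_0$, which is positive for large $c_0$.

{\it (Step 2) The potential decreases away from $\Gamma$.}
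Let $\xi_1\in\Gamma$, and let $e$ be a unit vector tangent to none of the smooth arcs of $\Gamma$ through $\xi_1$. We claim that $U(\xi_1+te)<U(\xi_1)$ for small $t>0$.

The part of $\Gamma$ away from $\xi_1$ contributes $O(t)$ to the difference. Consider one arc through $\xi_1$, and let $\theta$ be its angle with $e$. Rescale it by $1/t$. By dominated convergence, its contribution divided by $\sqrt t$ tends to
\[
\int_\R\bigl(|s-e^{i\theta}|^{-1/2}-|s|^{-1/2}\bigr)ds=\int_\R\bigl((s^2+\sin^2\theta)^{-1/4}-|s|^{-1/2}\bigr)ds<0 .
\]
The equality uses $\int_\R(|s-\cos\theta|^{-1/2}-|s|^{-1/2})\,ds=0$. The claim follows.

{\it (Step 3) Construction of $X$.}
Let $W_0=W\cap D(0,r_0)$, and note that $0\in\partial W_0$. By Step 1, the minimum of $U$ on $\overline{W_0}$ is not attained on $|\xi|=r_0$.

Every other point of $\partial W_0$ lies on $\Gamma$ and admits a direction $e$ as in Step 2 that points into $W_0$. At $0$ we take $e=e^{i\pi/8}$. At the remaining points, $\Gamma$ is a single smooth arc and we take a normal vector. Hence
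\[
\min_{\overline{W_0}}U<\min_{\partial W_0}U .
\]
Choose a regular value $t_0$ of $U|_{W_0}$ between these two numbers, and put $X=\{\xi\in W_0:U(\xi)\le t_0\}$.
\end{proof}

\section{The gradient of the dimension in large degree}\label{sec5}

\subsection{Choice of parameters}
Fix a small disk $V$ centered at $p_0$, and a branch of $H_c$ on $V$ for $c$ near $c_0$. For large $d$, the map $F$ has exactly two critical points $\pm p$ on the cylinder, with $p=p(c)\in V$. On $V$ we can write
\[
F=F(p)+N\phi^2,
\]
where $\phi$ is univalent and depends holomorphically on $c$. As $d\to\infty$ and $c\to c_0$, the map $\phi$ converges uniformly to a univalent map $\phi_0$ with $\phi_0(p_0)=0$ and $\phi_0'(p_0)=\sqrt b$.

For $k\in\Z$ and $\xi\in\Delta$, consider the equation
\begin{equation}\label{eq:param}
F(p)-2\pi k=\phi^{-1}\bigl(\xi/\sqrt N\bigr)
\end{equation}
in the unknown $c$. As $d\to\infty$, the function $N^{-1}[F(p)-\phi^{-1}(\xi/\sqrt N)]$ of $c$ converges near $c_0$ to the critical value of $H_c$. At $c_0$ this limit takes the real value $H(p_0)$ and has derivative $a\ne0$. So if $d$ is large and $2\pi k/N$ is close to $H(p_0)$, then \eqref{eq:param} has a unique solution $c=c_{d,k}(\xi)$ near $c_0$. It is holomorphic in $\xi$.

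\begin{defn}
A sequence of triples $(d,k,\xi)$ is \emph{admissible} if
\[
d\to\infty,\qquad 2\pi k/N\to H(p_0),\qquad \xi\to\xi_0\in W\cap\Delta .
\]
\end{defn}

For the rest of this section we fix an admissible sequence and put $c=c_{d,k}(\xi)$. Limits are taken along the sequence. Statements hold for all but finitely many terms, with constants $C$ independent of the term. We have $c\to c_0$, and differentiating \eqref{eq:param} gives
\begin{equation}\label{eq:dc}
\frac{dc}{d\xi}=\frac{1+o(1)}{a\sqrt b\,N^{3/2}} .
\end{equation}

Replace the branch $F|_V$ by $F-2\pi k$, and put $v=F(p)\in V$. In the coordinate $u=\sqrt N\phi(\zeta)$ on $V$ we then have, exactly,
\begin{equation}\label{eq:normal}
F=v+u^2,\qquad u(v)=\xi .
\end{equation}
Let $J$ be the Julia set of $G$, viewed in the cylinder, and let $\tilde J\subset\C$ be its lift.

\subsection{The critical orbits}

\begin{lem}\label{lem:orbit}
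The following hold.
\begin{enumerate}
\item The map $G$ is hyperbolic, and $f_c$ is a quasi-Blaschke product.
\item The set $J$ is eventually contained in any given neighborhood of $\gamma$.
\item We have $|v-p|\le CN^{-1/2}$ and $\dist(v,\tilde J)\ge N^{-1/2}/C$.
\item For each $\epsilon>0$ there is $r>0$ with the following property. If $\zeta\in J$ and $\dist(\zeta,\pm p_0)\ge\epsilon$, then $D(\zeta,r)$ contains no postcritical point.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be the immediate basin of $w=0$ for $G$. We use the same letter for its lift to the $\zeta$-plane.

{\it (Step 1) Compact sets off $\gamma$.}
Choose $Y>\tau+1$ such that $\im H_c\ge y/2$ for $y\ge Y-1$ and $c$ near $c_0$. There $\im F=N\im H_c-\ell y\ge2y$, so $\{y\ge Y-1\}\subset A$.

Any fixed compact subset of $\Omega\cup\Omega'$ is eventually mapped into $\{y\ge Y\}\cup\{w=0\}$. A compact subset of $\Omega$ can be enlarged to a connected one that meets $\{y\ge Y\}$, so it eventually lies in $A$. Together with the symmetry $\zeta\mapsto-\zeta$, this proves (2).

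{\it (Step 2) The critical value lies in $A$.}
Fix $\rho>0$ with $\overline{D(0,2\rho)}\subset\phi_0(V)$, and put $q^\pm=\phi_0^{-1}(\pm\rho e^{i\pi/4})$. The arcs $s\mapsto\phi_0^{-1}(\pm se^{i\pi/4})$, $0<s\le\rho$, satisfy $\im H=s^2$. They leave $p_0$ in the directions $\pm e^{i\pi/4}$. So $q^+\in\Omega$ and $q^-\in\Omega'$.

Let $E\subset W$ be the union of a closed disk centered at $\xi_0$, a path from $\xi_0$ to the ray $\arg u=\pi/4$, and the part of that ray from there to infinity. Since $v\to p_0$, Step 1 shows that $v+u^2\in A$ for all $u\in E$. By \eqref{eq:normal}, the connected set
\[
E'=\{\zeta\in V:u(\zeta)\in E,\ |u(\zeta)|\le\rho\sqrt N\}
\]
is mapped into $A$. It contains a point tending to $q^+$, which lies in $A$. Hence $E'\subset A$. The set $E'$ contains a disk of radius $N^{-1/2}/C$ around $v$. This proves (3), whose first inequality follows from $u(v)=\xi$.

{\it (Step 3) The basin $A$ is completely invariant.}
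Form a path $\beta\subset A$ as follows. Go from $v$ to the vicinity of $q^+$ within $E'$, then to $v+iY$ within a fixed compact subset of $\Omega$, and then vertically to $v+i\rho^2N$.

Since $\beta$ starts at the critical value, its preimage under $u\mapsto v+u^2$ is connected. This preimage contains $u=0$ and $u=\pm\rho\sqrt Ne^{i\pi/4}$. The corresponding points of $V$ are $p$ and two points tending to $q^\pm$. The one near $q^+$ is in $A$, so all three are.

Take a compact connected subset of $\Omega'$ containing neighborhoods of $q^-$ and of $w=c_0$. By Step 1 it is mapped into $A$, and it meets $A$, so it lies in $A$. Thus $G^{-1}(0)=\{0,c\}\subset A$, which gives $G^{-1}(A)=A$.

By symmetry, the immediate basin of $\infty$ is completely invariant and contains $-p$. The critical points of $G$ are $0$, $\infty$, $c^{\pm1}$ and $e^{\pm ip}$. So $G$ is hyperbolic, with exactly two Fatou components. Their preimages under $z\mapsto z^N$ are connected, because they contain $0$ and $\infty$ respectively. These preimages are the basins of $0$ and $\infty$ for $f_c$, and they contain all its critical points. This proves (1).

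Finally, $F(v)=v+\xi^2$ tends to a point of $\Omega$, and all later iterates lie in $\{y\ge Y\}\cup\{w=0\}$. Since $v\to p_0$, statement (4) follows from (2) and symmetry.
\end{proof}

For $\zeta\in J\cap V$ we have $|F(\zeta)-v|\asymp N|\zeta-p|^2$. By Lemma~\ref{lem:orbit}, every $\zeta\in J$ therefore satisfies
\begin{equation}\label{eq:expand}
\dist(\zeta,\pm p)\ge N^{-3/4}/C,\qquad |F'(\zeta)|\asymp N\dist(\zeta,\pm p)\ge N^{1/4}/C .
\end{equation}

\subsection{The conformal measure}
Let $\delta$, $\nu$ and $h$ be as in Section~\ref{sec:thermo}, and let $\tilde\nu$ be the periodic lift of $\nu$. Since $J$ is a continuum, $\delta\ge1$.

On $V$ we have $|F'|\asymp(N|F-v|)^{1/2}$. So for $\omega\in J$, $s\ge1$ and $D(p,r)\subset V$,
\begin{equation}\label{eq:near}
\Lc_s\mathbf 1_{D(p,r)}(\omega)\le CN^{-1/2}\sum_{\tilde\omega}|\tilde\omega-v|^{-1/2}\le C(N^{-1/4}+r).
\end{equation}
The sum is over the lifts $\tilde\omega\in\omega+2\pi\Z$ with $|\tilde\omega-v|\le CNr^2$. The second inequality uses Lemma~\ref{lem:orbit}(3) for the nearest lift. The same bound holds near $-p$.

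\begin{lem}\label{lem:measure}
We have $N^{\delta-1}\to L/2\pi$. The measures $\tilde\nu$ converge weakly to $L^{-1}|d\zeta|$ on $\gamma$, and $h\to1$ uniformly on $J$.
\end{lem}

\begin{proof}
Near a point of $\gamma$ other than $\pm p_0$, a branch of $F/N$ converges to a univalent branch of $H$, which maps $\gamma$ into $\R$. The preimages of $\omega$ there are the points at which $F/N\in(\omega+2\pi\Z)/N$. So $N^{s-1}\Lc_s\psi(\omega)$ is a Riemann sum. Using a partition of unity, we obtain
\begin{equation}\label{eq:riemann}
N^{s-1}\Lc_s\psi(\omega)=\frac1{2\pi}\int_{\gamma/2\pi\Z}\psi\,|H'|^{1-s}|d\zeta|+o(1)
\end{equation}
for functions $\psi$ on the cylinder that vanish on a fixed neighborhood of $\pm p_0$. This is uniform in $\omega\in J$, in $s\in[1,2]$, and in $\psi$ ranging over a bounded equicontinuous family.

By \eqref{eq:near} and \eqref{eq:riemann}, $\Lc_11\le C$. Then \eqref{eq:expand} gives
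\[
1=\int\Lc_\delta1\,d\nu\le C\,(N^{1/4}/C)^{1-\delta}.
\]
So $N^{\delta-1}$ is bounded and $\delta\to1$. Combining \eqref{eq:near} and \eqref{eq:riemann} once more, we get
\begin{equation}\label{eq:riemann2}
N^{\delta-1}\Lc_\delta\psi(\omega)=\frac1{2\pi}\int_{\gamma/2\pi\Z}\psi\,|d\zeta|+o(1),
\end{equation}
uniformly over any bounded equicontinuous family, with no condition at $\pm p_0$. Integrate against $\nu$. The case $\psi=1$ gives the first assertion, and the general case gives the second.

Put $\hat h=h/\max h$ and fix a small $\epsilon>0$. By Lemma~\ref{lem:orbit}(4), all inverse branches of all iterates of $F$ are univalent on disks of a fixed radius around the points of $J_\epsilon=\{\zeta\in J:\dist(\zeta,\pm p_0)\ge\epsilon\}$. Apply the Koebe distortion theorem to the terms of $\Lc_\delta^n1$ and let $n\to\infty$. This shows that $\hat h$ is Lipschitz on $J_\epsilon$, with a constant independent of the term of the sequence.

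Extend $\hat h|_{J_\epsilon}$ to a function $\psi$ with values in $[0,1]$ and the same Lipschitz constant. By \eqref{eq:near},
\[
\hat h=\Lc_\delta\hat h=\Lc_\delta\psi+O(\epsilon+N^{-1/4}).
\]
By \eqref{eq:riemann2}, the oscillation of $\Lc_\delta\psi$ on $J$ tends to $0$. Since $\epsilon$ is arbitrary, so does that of $\hat h$. As $\int h\,d\nu=1$, it follows that $h\to1$.
\end{proof}

\begin{lem}\label{lem:mass}
For all $r>0$ we have $\tilde\nu(D(p,r))\le Cr$.
\end{lem}

\begin{proof}
By periodicity we may assume that $D(p,r)\subset V$. Integrating the first inequality of \eqref{eq:near} gives
\begin{equation}\label{eq:boot}
\nu(D(p,r))\le CN^{-1/2}\int_{D(v,CNr^2)}|\omega-v|^{-1/2}\,d\tilde\nu(\omega).
\end{equation}
Let $M=\sup_{t>0}\tilde\nu(D(v,t))/t$. It is finite for each term, since $v\notin\tilde J$.

For $t\le1$ we have $\tilde\nu(D(v,t))\le\min(Mt,1)$. So the part $|\omega-v|<1$ of the integral in \eqref{eq:boot} is at most $1+2\sqrt M$. By periodicity, the remaining part is at most $C\sqrt N\,r$. Hence
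\[
\nu(D(p,r))\le C\bigl(N^{-1/2}(1+\sqrt M)+r\bigr).
\]

By Lemma~\ref{lem:orbit}(3), the disk $D(v,t)$ has measure zero if $t\le N^{-1/2}/C$, and otherwise it is contained in $D(p,Ct)$. Therefore $M\le C(1+\sqrt M)$, so $M$ is bounded. Now \eqref{eq:boot} gives $\nu(D(p,r))\le CN^{-1/2}(Nr^2)^{1/2}=Cr$.
\end{proof}

\subsection{Comparison with the potential}

\begin{prop}\label{prop:grad}
There are positive real numbers $\alpha$, depending on the term of the sequence, such that
\[
\frac{\partial}{\partial\xi}\,\delta\bigl(f_{c_{d,k}(\xi)}\bigr)=\alpha\Bigl(\frac{\partial U}{\partial\xi}(\xi_0)+o(1)\Bigr).
\]
\end{prop}

\begin{proof}
Put $Q=bN$. We use the two coordinates $u$ and $t=Q^{1/4}u$ on $V$. Let $\nu_1$ be the image of $Q^{\delta/2}\nu|_V$ in the $u$-plane, and let $\nu_2$ be the image of $Q^{3\delta/4}\nu|_V$ in the $t$-plane. Since $N^{\delta-1}$ is bounded, Lemma~\ref{lem:mass} gives
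\begin{equation}\label{eq:tight}
\nu_j(D(0,r))\le Cr\qquad(r>0,\ j=1,2).
\end{equation}
By \eqref{eq:expand}, $\nu_2$ vanishes on a fixed disk around $0$.

{\it (Step 1) The limit of $\nu_1$.}
On compact subsets of $\{u\ne0\}$ we have $F=p_0+u^2+o(1)$ and $|F'|=2|u|Q^{1/2}(1+o(1))$. By conformality, $\nu_1$ is there $(2|u|)^{-\delta}(1+o(1))$ times the pullback of $\tilde\nu$. Recall that $\delta\to1$. By Lemma~\ref{lem:measure}, $\nu_1$ converges weakly to $L^{-1}|du|$ on $\Gamma$, away from $0$. By \eqref{eq:tight}, the convergence holds on all of $\C$.

{\it (Step 2) The limit of $\nu_2$.}
On compact subsets of $\{t\ne0\}$ we have $F=v+Q^{-1/2}t^2$. Hence
\[
u\circ F=\xi_0+t^2+o(1),\qquad |F'|=2|t|Q^{1/4}(1+o(1)).
\]
So $\nu_2$ is $(2|t|)^{-\delta}(1+o(1))$ times the pullback of $\nu_1$. By \eqref{eq:tight}, the integrals $\int|t|^{-2}d\nu_2$ are bounded, and their tails at infinity are uniformly small. Each $u\ne\xi_0$ has two preimages $t$. Using \eqref{eq:dU}, we get
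\begin{equation}\label{eq:limit}
\int\frac{d\nu_2(t)}{t^2}\longrightarrow\frac1L\int_\Gamma\frac{|du|}{(u-\xi_0)|u-\xi_0|^{1/2}}=\frac4L\,\frac{\partial U}{\partial\xi}(\xi_0).
\end{equation}

{\it (Step 3) The derivative.}
On $J$, the functions $\dot F$, $\dot F'$ and $F''$ are $O(N)$, by \eqref{eq:H} and Lemma~\ref{lem:orbit}(2). The equation $Z\circ F=\dot F+F'Z$ and \eqref{eq:expand} give $\sup|Z|\le CN^{3/4}$. Therefore the function $\Theta$ of \eqref{eq:Theta} is bounded on $J\setminus(V\cup-V)$.

On $J\cap V$, each of the ratios
\[
\frac{F'}{2Q(\zeta-p)},\qquad\frac{F''}{2Q},\qquad\frac{\dot F-Z\circ F}{aN},\qquad\frac{t}{Q^{3/4}(\zeta-p)}
\]
is $1+o(1)+O(|\zeta-p|)$, with a uniform $o(1)$. Consequently, on $J\cap V$,
\[
\Theta=-\frac{a}{2b}\,Q^{3/2}\,\frac{1+o(1)}{t^2}+O\Bigl(\frac1{|\zeta-p|}\Bigr).
\]
The error term has integral $O(\log N)$, by Lemma~\ref{lem:mass} and \eqref{eq:expand}.

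Since $F$ is odd, $\Theta$, $h$ and $\nu$ are invariant under $\zeta\mapsto-\zeta$. So $-V$ contributes as much as $V$. Using $h\to1$ and \eqref{eq:limit}, we conclude that
\[
\int\Theta\,h\,d\nu=-\frac{4a}{bL}\,Q^{3/2-3\delta/4}\Bigl(\frac{\partial U}{\partial\xi}(\xi_0)+o(1)\Bigr)+O(\log N).
\]
The last term is negligible, because $Q^{3/2-3\delta/4}\asymp N^{3/4}$. The proposition now follows from \eqref{eq:deriv} and \eqref{eq:dc}.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $c_0$ and $X$ as in Proposition~\ref{prop:trap}. Write $\delta_{d,k}(\xi)=\delta(f_{c_{d,k}(\xi)})$. We claim that there are $d_0$ and $\eta>0$ such that, whenever $d\ge d_0$ and $|2\pi k/N-H(p_0)|\le\eta$, the following hold.
\begin{enumerate}
\item[(i)] For every $\xi\in X$, the map $f_{c_{d,k}(\xi)}$ is a quasi-Blaschke product, $\delta_{d,k}(\xi)>1$, and $c_{d,k}'(\xi)\ne0$.
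\item[(ii)] For every $\xi\in\partial X$, we have $\langle\nabla\delta_{d,k}(\xi),\nabla U(\xi)\rangle>0$.
\end{enumerate}
Otherwise, since $X$ and $\partial X$ are compact, there would be an admissible sequence along which (i) always fails, or one along which (ii) always fails. The first case contradicts Lemma~\ref{lem:orbit}, Lemma~\ref{lem:measure} and \eqref{eq:dc}, because $L>2\pi$. The second contradicts Proposition~\ref{prop:grad}, because $\nabla U\ne0$ on $\partial X$.

By (ii), the minimum of $\delta_{d,k}$ on $X$ is attained at an interior point $\xi_{d,k}$. By (i), the parameter $c=c_{d,k}(\xi_{d,k})$ is a critical point of $c\mapsto\delta(f_c)$. Proposition~\ref{prop:sym} shows that $f_c$ is a critical point of $\delta$ on $\Rat_d$, and hence on $\QB_d^{fm}$. It is not conjugate to a Blaschke product, since $\delta(f_c)>1$.

There are at least $\eta N/\pi-1$ choices of $k$. They give distinct parameters, because $c$ determines $k$ through \eqref{eq:param}. Suppose that $f_c$ and $f_{c'}$ are conjugate, with $c$ and $c'$ among these parameters. The conjugacy preserves the pair $\{0,\infty\}$ of attracting fixed points. By \eqref{eq:sym} we may assume that it is linear. Comparing zeros and poles gives $c'=\pm c$. Both parameters are near $c_0$, so $c'=c$. As $N\ge d/2$, the theorem follows after increasing $d_0$ if necessary.
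\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The length $L$ is continuous in $c_0$ and tends to infinity with it. So for every large $\kappa$ there is a number $c_0$ satisfying Proposition~\ref{prop:trap} with $\log(L/2\pi)=\kappa$.

For each large $d$, let $k$ be an integer nearest to $NH(p_0)/2\pi$, and let $f_d$ be the critical point constructed above. Every subsequence of $(d,k,\xi_{d,k})$ has an admissible subsequence. So Lemma~\ref{lem:measure} gives $(\delta(f_d)-1)\log N\to\kappa$. Finally, $\log N/\log d\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $[f_c]$ be a critical point from Theorem~\ref{thm1}, and write $[f_c]=\U([B_1],[B_2])$. The two classes are distinct, since $[f_c]\notin\B_d^{fm}$.

By \eqref{eq:sym}, the actions of $f_c$ on its two Fatou components are conformally conjugate. These actions are conjugate to $B_1$ on $\Delta$ and to $B_2$ on the exterior of $\Delta$. Hence $B_2$ is conjugate to $B_1^*$. Since $\U$ is holomorphic \cite[Theorem 4]{HLP25}, the chain rule shows that $[B_2]$ is a critical point of $[B]\mapsto\delta(\U([B_1],[B]))$.
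\end{proof}

\end{document}
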